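\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\hRic}{\widehat{\operatorname{Ric}}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\hII}{\widehat{\mathrm{II}}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\scal}{\operatorname{scal}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\lip}{\operatorname{lip}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Alex}{\operatorname{Alex}}
\newcommand{\dvol}{\,d\mathrm{vol}}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\tang}{\tilde\angle}

\newtheorem*{thmA}{Theorem A}
\newtheorem{theorem}{Theorem}[section]
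\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A short proof of the curvature integral bound]{A Short Proof of the Curvature Integral Bound on Manifolds with Singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of N.~Li: if an $n$-dimensional Alexandrov space of curvature $\ge -1$ is smooth on a ball of radius $2$, apart from its boundary and its $(n-2,\eta)$-singular points, then the total scalar curvature of the concentric unit ball is at most $C(n,\eta)$. Integration by parts bounds the curvature of a strained ball by the defect in the Laplacian comparison theorem, and these defects are summable over scales. The proof uses no corner spaces, no Gauss equation and no topological argument. Petrunin's bound for complete manifolds is not assumed, and follows as a special case.
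\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Yau \cite[Problem 9]{Yau92} asked whether nonnegative Ricci curvature controls the scale-invariant integrals of scalar curvature over large balls. Recent examples of Hao--Zhu and of Xu show that it does not (see \cite{Xu26a}), while Xu \cite{Xu26b} obtains a bound under a lower volume bound. For sectional curvature no volume assumption is needed.

\begin{theorem}[Petrunin \cite{Pet09}]\label{t:Pet}
Every unit ball $B_1$ in a complete Riemannian $n$-manifold with $\sec\ge-1$ satisfies $\int_{B_1}\scal\dvol\le C(n)$.
\end{theorem}

Li gave a direct version of Petrunin's argument in \cite[Appendix]{Li23}, and extended the theorem to spaces with boundary and singularities in \cite{Li26}. Refinements involving the volume ratio appear in \cite{JL26}.

Write $\Alex^n(-1)$ for the class of $n$-dimensional Alexandrov spaces of curvature $\ge-1$. A point of such a space $X$ belongs to $\cS^k_\eta(X)$ if the unit ball of its tangent cone is $\eta$-away, in the Gromov--Hausdorff sense, from the unit ball of every space that splits off $\R^{k+1}$. Our purpose is to give a simpler proof of the main theorem of \cite{Li26}.

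\begin{thmA}[Li \cite{Li26}]
Let $X\in\Alex^n(-1)$, $p\in X$ and $\eta>0$. Assume that the distance of $X$ induces a smooth Riemannian structure $g$ on
\[
M=B_2(p)\setminus\big(\cS^{n-2}_\eta(X)\cup\partial X\big).
\]
Then
\[
\int_{M\cap B_1(p)}\scal\dvol_g\le C(n,\eta).
\]
\end{thmA}

\begin{remark}
No lower volume bound and no regularity of $\partial X$ are assumed. If $X$ is itself a smooth manifold, with or without boundary, then $\cS^{n-2}_\eta(X)$ is empty for every $\eta$ and the constant depends only on $n$. This includes Theorem \ref{t:Pet}. As in \cite{Li26}, an incomplete manifold is treated by applying Theorem A to its metric completion, with an $\eta$ for which the completion satisfies the hypothesis. We do not remove the dependence on $\eta$. It enters only through Lemma \ref{l:smooth}.
\end{remark}

The proofs in \cite{Pet09,Li23,Li26} use the Gauss equation to pass to intersections of more and more level sets, until they reach surfaces. The level sets must be perturbed to meet at acute angles. One must also control their volumes, their mean curvatures, the negative part of their intrinsic curvatures, and the number of components of the final surfaces. The singular case further requires Hausdorff measure estimates for the singular strata inside each intersection. None of these steps occurs below, and neither does the good scale annulus covering theorem.

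We outline the proof when $\sec\ge0$. For $f=d_a^2/2$, the tensors
\[
A=g-\Hess f\qquad\text{and}\qquad T=(\tr A)\,g-A
\]
are nonnegative, and $\dv T=\Ric(\nabla f,\cdot)$. Pair this identity with $-\nabla d_b$, where $a$ and $b$ lie in almost opposite directions. Since $d_b$ is semiconcave, integration by parts bounds the integral of $\Ric(\nabla d_a,-\nabla d_b)$ \emph{linearly} by $\tr A=n-\Delta f$, the defect in the Laplacian comparison. With $n-1$ almost orthogonal pairs $(a,b)$ this controls the scalar curvature.

To find such pairs, we cover a ball of radius $R$ carrying $k$ pairs by balls of radii $r_\alpha$ carrying $k+1$ pairs, with $\sum r_\alpha^{k+1}\le CR^{k+1}$. This reduces the theorem to $k=n-2$. In that last case the sum $\sum r_\alpha^{n-2}$ is not controlled, and we use the defects instead. Along each fiber of the distance map to $\R^{n-2}$, a bounded number of points $a$ serve all but a bounded number of the balls. The normalized defects of a single point $a$ have bounded sum over all scales.

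Several ingredients come from earlier work. Strainers and the angle estimate in Lemma \ref{l:add} are due to Burago, Gromov and Perelman \cite{BGP92}. Lemma \ref{l:ext}(i) is a variant of an argument of Gromov \cite{Gro81}, and statements like Lemma \ref{l:ext}(ii) appear in \cite{LOZ}. Counting balls along the fibers of a distance map is the method of Li and Naber \cite{LN20}. Bochner's formula is already central in \cite{Pet09}, and Lebedeva and Petrunin \cite{LP22} use it with pairs of functions having almost opposite gradients. The identity behind Lemma \ref{l:parts} is a polarized form of Reilly's formula \cite{Rei77}. The closest precedent for our summation is Xu \cite{Xu26b}, who sums differences of volume ratios by choosing one center over each point of $\R^{n-2}$. His setting is smooth and noncollapsed, and his local estimate rests on harmonic functions and their level surfaces. Our contribution is the local estimate of Proposition \ref{p:int}, which allows collapse and boundary, and its combination with an elementary covering.

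\section{Strainer Covering}

From now on $X$, $p$, $\eta$ and $M$ are as in Theorem A, and $n\ge2$. We write $|xy|$ for the distance and put $d_a(x)=|ax|$. Geodesics are minimizing and have unit speed. An inequality for an angle $\angle axb$ is meant for every choice of geodesics, and $\tang axb$ denotes the comparison angle in the hyperbolic plane.

We use the following basic facts \cite{BBI01,BGP92,OS94}.
\begin{itemize}[leftmargin=2em]
\item We have $\angle axb\ge\tang axb$. The three angles between three directions at a point have sum at most $2\pi$.
\item For $r\le4$ we have $\cH^n(B_r(x))\le C(n)r^n$, and a set of diameter at most $r$ is a union of $C(n)$ sets of diameter at most $r/2$. We call the latter property \emph{doubling}.
\item Almost every point of $X$ is regular, and Lipschitz functions have gradients almost everywhere.
\end{itemize}
In particular, $M$ has full measure in $B_2(p)$ and is dense there. Being also locally compact, it is open. On $M$ we have $\sec\ge-1$ and $\cH^n=\mathrm{vol}_g$.

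We fix a small $\delta=\delta(n,\eta)>0$ and put $\epsilon=\delta^3$. Apart from Lemma \ref{l:smooth}, all smallness conditions on $\delta$ depend only on $n$. The letter $C$ denotes constants depending only on $n$ and $\delta$. The constants in $O(\delta)$ are absolute.

\subsection{The comparison defect}

Put $f_a=\cosh d_a$. The Laplacian comparison theorem $\Delta f_a\le nf_a$ states that there is a nonnegative Radon measure $m_a$ on $X$ such that
\begin{equation}\label{e:lap}
\int_X\psi\,dm_a=\int_X\big(nf_a\psi+\langle\nabla f_a,\nabla\psi\rangle\big)\,d\cH^n
\end{equation}
for all compactly supported Lipschitz functions $\psi$. The support of $\psi$ may meet $\partial X$. This is the comparison theorem of \cite[Chapter 5]{Gig15}, which applies to Alexandrov spaces by \cite{Pet11,ZZ10}. Define the \emph{defect measure} on $X\setminus\{a\}$ by
\[
\mu_a=d_a^{-1}\,m_a .
\]

\begin{lemma}\label{l:defect}
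For every $a\in X$ the following hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\mu_a(B_r(x))\le Cr^{n-1}$ whenever $2r\le|ax|\le4$.
\item $\displaystyle\int_{B_4(a)\setminus\{a\}}d_a^{1-n}\,d\mu_a\le C$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Taking $\psi=(2-d_x/r)_+$ in \eqref{e:lap} gives $m_a(B_r(x))\le C|ax|\,r^{n-1}$. Moreover, $d_a\ge|ax|/2$ on $B_r(x)$.

(ii) For $0<t<1$ take
\[
\psi=\big((\sinh\max\{d_a,t\})^{-n}-(\sinh5)^{-n}\big)_+ .
\]
Since $|\nabla d_a|=1$ almost everywhere, the integrand on the right of \eqref{e:lap} is nonpositive on $\{d_a>t\}$. On $\{d_a\le t\}$ it is at most $Ct^{-n}$. Thus $\int\psi\,dm_a\le C$. As $d_a^{-n}\le C\psi$ on $\{t\le d_a\le4\}$, we conclude by letting $t\to0$.
\end{proof}

\subsection{Extendable pairs}

\begin{definition}
An ordered pair $(a,x)$ of distinct points of $M$ is \emph{extendable} if there is $b\in M$ with
\begin{equation}\label{e:ext}
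|xb|\ge|ax|\qquad\text{and}\qquad |ax|+|xb|-|ab|\le\epsilon|ax|.
\end{equation}
\end{definition}

\begin{lemma}\label{l:ext}\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item For fixed $a\in M$, the distances $|ax|$ of the non-extendable pairs $(a,x)$ lie in at most $C$ dyadic intervals $[2^j,2^{j+1})$.
\item A subset of $M$ containing no extendable pair has at most $C$ points.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) It suffices to bound the length of a sequence of non-extendable pairs $(a,x_j)$ with $|ax_{j+1}|\le|ax_j|/2$. Fix geodesics $[ax_j]$. Suppose that for some $i<j$ the angle between $[ax_i]$ and $[ax_j]$ is at most $\epsilon/7$. Take $y\in[ax_i]$ with $|ay|=|ax_j|<4$. By comparison,
\[
|x_jy|\le\tfrac\epsilon7\sinh|ax_j|\le\epsilon|ax_j|.
\]
Then $x=x_j$ and $b=x_i$ satisfy \eqref{e:ext}, a contradiction. So the directions of the geodesics are $\epsilon/7$-separated in the unit sphere of $T_aM$, and there are at most $C$ of them.

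(ii) Let $E_0$ be a finite set with no extendable pair. By doubling, there are sets $E_0\supseteq E_1\supseteq\cdots$ with
\[
\diam E_{j+1}\le\tfrac14\diam E_j,\qquad \#E_{j+1}\ge\#E_j/C(n).
\]
Suppose $\#E_m\ge2$. Choose $a\in E_m$, and for $j\le m$ choose $x_j\in E_j$ with $|ax_j|\ge\frac12\diam E_j$. Then $0<|ax_{j+1}|\le|ax_j|/2$, so $m\le C$ by (i). This bounds $\#E_0$.
\end{proof}

\subsection{Strained balls}

\begin{definition}
A family $\cA=\{(a_i,b_i)\}_{i=1}^k$ of $k\ge0$ pairs of points of $M$ \emph{strains} a ball $B_r(x)\subseteq B_2(p)$ if, for every $y\in B_r(x)$, every $i$ and every $j\ne i$,
\begin{equation}\label{e:str}
|a_iy|,\,|b_iy|\ge r/\delta,\qquad \angle a_iyb_i\ge\pi-\delta,\qquad \big|\angle a_iya_j-\tfrac\pi2\big|\le\sqrt\delta .
\end{equation}
Its \emph{distance map} is $F=(d_{a_1},\dots,d_{a_k})\colon X\to\R^k$. We use the maximum norm on $\R^k$.
\end{definition}

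The same family then strains every ball $B_{r'}(x')$ with $|xx'|+r'\le r$. The empty family strains every ball contained in $B_2(p)$.

\begin{lemma}\label{l:smooth}
If $\delta$ is small in terms of $n$ and $\eta$, then every ball strained by $n-1$ pairs is contained in $M\cup\partial X$.
\end{lemma}

\begin{proof}
Otherwise there is a sequence of $n$-dimensional tangent cones at $(n-2,\eta)$-singular points, each with $n-1$ pairs of directions satisfying the angle conditions in \eqref{e:str}, with $\delta\to0$. A subsequence converges to a nonnegatively curved cone with $n-1$ mutually orthogonal lines through its vertex. By the splitting theorem the limit splits off $\R^{n-1}$. This contradicts the definition of $\cS^{n-2}_\eta$.
\end{proof}

An extendable pair that nearly lies in one fiber of $F$ provides a new straining pair.

\begin{lemma}\label{l:add}
Let $\cA$ strain $B_R(x_0)$. Let $(a,x)$ be an extendable pair with $a\in B_R(x_0)$, and let $B_r(x)\subseteq B_R(x_0)$. Suppose that
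\[
r\le\epsilon|ax|\qquad\text{and}\qquad|F(a)-F(x)|\le2\epsilon|ax|.
\]
Then $\cA\cup\{(a,b)\}$ strains $B_r(x)$, where $b$ is as in \eqref{e:ext}.
\end{lemma}

\begin{proof}
Put $\ell=|ax|$ and let $y\in B_r(x)$. We have $r\le R$ and $|ay|,|by|\ge\ell/2\ge r/\delta$, so the distance conditions hold. Also $|ay|+|yb|-|ab|\le3\epsilon\ell$. By the law of cosines,
\[
1+\cos\tang ayb=\frac{\cosh(|ay|+|yb|)-\cosh|ab|}{\sinh|ay|\,\sinh|yb|}
\le3\epsilon\ell\,(\coth|ay|+\coth|yb|)\le30\epsilon .
\]
Since $\epsilon=\delta^3$, this gives $\angle ayb\ge\pi-\delta$.

In each of the triangles $a_iay$ and $b_iay$, the side $ay$ has length at most $2R$ and the other two sides have lengths in $[R/\delta,4]$. Hence the comparison angles at $a$ and $y$ have sum $\pi+O(\delta)$. In the first triangle both are $\frac\pi2+O(\delta)$, because $\big||a_ia|-|a_iy|\big|\le3\epsilon\ell\le6\epsilon|ay|$. Therefore
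\[
\tang b_iay\le\angle b_iay\le2\pi-\angle a_iab_i-\angle a_iay\le\tfrac\pi2+O(\delta),
\]
and so $\angle b_iya\ge\tang b_iya\ge\frac\pi2-O(\delta)$. It follows that
\[
\tfrac\pi2-O(\delta)\le\angle a_iya\le2\pi-\angle a_iyb_i-\angle b_iya\le\tfrac\pi2+O(\delta).
\]
This gives the last condition in \eqref{e:str}.
\end{proof}

\subsection{Covering by strained balls}\label{s:cover}

Let $0\le k\le n-2$ and $R\le1$. Fix a ball $B_R(x_0)$ strained by a family $\cA$ of $k$ pairs, and put $D=B_{R/2}(x_0)$. For $x\in X$ define
\[
s(x)=\sup\big\{0<r\le R/4:\ \cA\cup\{(a,b)\}\text{ strains }B_r(x)\text{ for some }a,b\in M\big\},
\]
with $s(x)=0$ if there is no such $r$. Since straining passes to smaller balls, $s$ is $1$-Lipschitz.

We take a Whitney covering for the radius function $r(x)=\epsilon s(x)/2$. Choose a maximal family of points $x_\alpha\in M\cap D\cap\{s>0\}$ for which the balls $B_{r(x_\alpha)/20}(x_\alpha)$ are disjoint. Write
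\[
s_\alpha=s(x_\alpha),\qquad r_\alpha=\epsilon s_\alpha/2,\qquad B_\alpha=B_{r_\alpha}(x_\alpha).
\]
Each $B_\alpha$ is strained by $\cA$ and one more pair. If two of these balls meet, their radii differ by a factor of at most $2$. By doubling, each $B_\alpha$ meets at most $C$ others, and a ball of radius $C\rho$ contains at most $C$ centers with $s_\alpha\ge\rho$.

\begin{theorem}[Strainer covering]\label{t:cover}\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item The balls $B_{r_\alpha/4}(x_\alpha)$ cover $\bar D\cap\{s>0\}$.
\item For $0<\rho\le R$, the set $\bar D\cap\{s<\rho\}$ is covered by $C(R/\rho)^k$ balls of radius $\rho$ centered in $\bar D$. Consequently $\cH^n(\bar D\cap\{s=0\})=0$ and
\begin{equation}\label{e:sum1}
\sum_\alpha r_\alpha^{k+1}\le CR^{k+1}.
\end{equation}
\item There are pairs $(a^\alpha,b^\alpha)$ such that $\cA\cup\{(a^\alpha,b^\alpha)\}$ strains $B_\alpha$ and
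\begin{equation}\label{e:sum2}
\sum_\alpha r_\alpha^{k+1-n}\,\mu_{a^\alpha}(B_\alpha)\le CR^k .
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Given $x\in\bar D$ with $s(x)>0$, choose $y\in M\cap D$ with $|xy|<r(y)/20$. By maximality, $|yx_\alpha|<(r(y)+r_\alpha)/20$ for some $\alpha$. Then $r(y)\le2r_\alpha$, and $|xx_\alpha|<r_\alpha/4$.

\smallskip
The other two parts rest on one observation. For $z\in\R^k$ put $w_z(x)=\max\{s(x),|F(x)-z|\}$.

\smallskip
\noindent\textbf{Claim.} \emph{If $E\subseteq M\cap D$ and $\epsilon|xy|>\max\{w_z(x),w_z(y)\}$ for all distinct $x,y\in E$, then $\#E\le C$.}

\smallskip
Indeed, suppose that $E$ contains an extendable pair $(a,x)$. Lemma \ref{l:add} applies with radius $\epsilon|ax|\le R/4$ and gives $s(x)\ge\epsilon|ax|>w_z(x)$, which is impossible. So the claim follows from Lemma \ref{l:ext}(ii).

\smallskip
(ii) The set $F(D)$ lies in a cube of side $R$. Hence $M\cap D\cap\{s<\rho\}$ is a union of $C(R/\rho)^k$ sets of the form $M\cap D\cap\{w_z<\rho\}$. By the claim, each of these is covered by $C$ balls of radius $\rho/\epsilon$. Taking closures and using doubling, we get the required covering.

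It follows that $\cH^n(\bar D\cap\{s=0\})\le CR^k\rho^{n-k}$ for every $\rho$. It also follows that at most $C(R/\rho)^k$ indices satisfy $\rho/2\le s_\alpha<\rho$. Summing over $\rho=2^{-j}R$ gives \eqref{e:sum1}.

\smallskip
(iii) Put
\[
\omega_\alpha=\inf\big\{r_\alpha^{1-n}\mu_a(B_\alpha):\ \cA\cup\{(a,b)\}\text{ strains }B_\alpha\big\}.
\]
By Lemma \ref{l:defect}(i), $\omega_\alpha\le C$. We show that for every $z\in\R^k$,
\begin{equation}\label{e:fiber}
\sum_{\alpha:\ |F(x_\alpha)-z|\le r_\alpha}\omega_\alpha\le C .
\end{equation}

Let $I$ be a finite set of indices occurring in this sum. Note that $w_z(x_\alpha)=s_\alpha$ for $\alpha\in I$. Go through $I$ in order of increasing $s_\alpha$, and select $x_\alpha$ unless a previously selected point lies at distance at most $s_\alpha/\epsilon$ from it. By the claim, at most $C$ points are selected. As $a$ runs over the selected points, the sets
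\[
I_a=\{\alpha\in I:\ s(a)\le s_\alpha,\ \ |ax_\alpha|\le s_\alpha/\epsilon\}
\]
cover $I$. It is therefore enough to bound the sum over one $I_a$.

Each dyadic interval contains $s_\alpha$ for at most $C$ indices $\alpha\in I_a$. In particular at most $C$ indices have $s_\alpha\le2s(a)$, and we discard them. Since $s$ is $1$-Lipschitz, the others satisfy
\[
s_\alpha/2\le|ax_\alpha|\le s_\alpha/\epsilon .
\]
By Lemma \ref{l:ext}(i), the pair $(a,x_\alpha)$ is then non-extendable for at most $C$ of them, and we discard these too. The discarded terms contribute at most $C$.

For each remaining index we have $r_\alpha\le\epsilon|ax_\alpha|$ and $|F(a)-F(x_\alpha)|\le r(a)+r_\alpha\le2r_\alpha$. By Lemma \ref{l:add}, the point $a$ is admissible in the definition of $\omega_\alpha$. As $d_a\le Cr_\alpha$ on $B_\alpha$, we obtain
\[
\omega_\alpha\le r_\alpha^{1-n}\mu_a(B_\alpha)\le C\int_{B_\alpha}d_a^{1-n}\,d\mu_a .
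\]
The balls $B_\alpha$ have bounded overlap, so Lemma \ref{l:defect}(ii) proves \eqref{e:fiber}.

Integrating \eqref{e:fiber} over the cube $|z-F(x_0)|\le R$ gives $\sum r_\alpha^k\omega_\alpha\le CR^k$. (For $k=0$ this is \eqref{e:fiber} itself.) Finally, choose $(a^\alpha,b^\alpha)$ realizing $\omega_\alpha$ up to an error $r_\alpha/R$, and use \eqref{e:sum1}.
\end{proof}

\section{Integration over Strained Balls}

On $M$ put
\[
\hRic=\Ric+(n-1)g\ge0,\qquad S=\tr\hRic=\scal+n(n-1)\ge0 .
\]
The ball $B_1(p)$ is covered by $C(n)$ balls $B_{1/4}(x_0)$ with $B_1(x_0)\subseteq B_2(p)$. So Theorem A is a consequence of the case $k=0$, $R=1$ of the next statement.

\begin{theorem}\label{t:main}
Let $0\le k\le n-2$ and $R\le1$. If $B_R(x_0)$ is strained by $k$ pairs, then
\[
\int_{M\cap B_{R/4}(x_0)}S\dvol\le CR^{n-2}.
\]
\end{theorem}

For a Lipschitz function $\phi$, let $\lip\phi(x)$ be the limit, as $r\to0$, of its Lipschitz constant on $B_r(x)$. The function $\lip\phi$ is upper semicontinuous.

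\subsection{Two smooth estimates}

\begin{lemma}\label{l:alg}
Let $v_i,w_i\in T_xM$, $1\le i\le n-1$, satisfy
\begin{equation}\label{e:frame}
|v_i-w_i|<2\sqrt\delta,\qquad\big||v_i|^2-1\big|<2\sqrt\delta,\qquad|\langle v_i,v_j\rangle|<2\sqrt\delta\quad(i\ne j).
\end{equation}
\begin{enumerate}[label=\textup{(\roman*)}]
\item We have $\sum_i\hRic(v_i,w_i)\ge S/4$.
\item Let $\nu$ be a unit vector with $\langle w_i,\nu\rangle\le0\le\langle v_i,\nu\rangle$ for all $i$. If $Q\ge0$ is a symmetric bilinear form with $Q(\nu,\nu)=0$, then $\sum_iQ(v_i,w_i)\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
There is an orthonormal basis $e_1,\dots,e_n$ such that $v_i$ and $w_i$ are within $C(n)\sqrt\delta$ of $e_i$ for $i<n$. In case (ii) we have $|\langle v_i,\nu\rangle|<2\sqrt\delta$, so we may take $e_n=\nu$. For small $\delta$, every symmetric form $Q\ge0$ then satisfies
\[
\sum_{i<n}Q(v_i,w_i)\ge\tfrac34\tr Q-Q(e_n,e_n).
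\]
This proves (ii). It also proves (i), since $\sec\ge-1$ gives
\[
\hRic(e_n,e_n)=\sum_{i<n}\big(\sec(e_i,e_n)+1\big)\le\sum_{i<j}\big(\sec(e_i,e_j)+1\big)=S/2. \qedhere
\]
\end{proof}

Let $\Omega\subseteq M$ be an $n$-dimensional submanifold with smooth, possibly empty, boundary $\Gamma$. Let $\nu$ be the outward unit normal and $\II(Z,Z')=\langle\nabla_Z\nu,Z'\rangle$ the second fundamental form. We apply $\II$ and the induced metric $g_\Gamma$ to arbitrary vectors along $\Gamma$ by first projecting them to $T\Gamma$.

\begin{lemma}\label{l:parts}
Let $f,h$ be smooth functions on $\Omega$ with $\Hess f\le fg$, $\Hess h\le hg$ and $|h|,|\nabla f|,|\nabla h|\le30$. Suppose that for some $\lambda\in[0,1]$ we have, on $\Gamma$,
\[
\hII:=\II+\lambda g_\Gamma\ge0,\qquad\partial_\nu f\ge\lambda,\qquad\partial_\nu h\ge0 .
\]
Let $m$ be the nonnegative measure $(nf-\Delta f)\,\mathrm{vol}_\Omega+\partial_\nu f\,\mathrm{vol}_\Gamma$. Then every Lipschitz function $\varphi\ge0$ on $\Omega$ with compact support, possibly meeting $\Gamma$, satisfies
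\[
-\int_\Omega\varphi\,\hRic(\nabla f,\nabla h)-\int_\Gamma\varphi\,\hII(\nabla f,\nabla h)\le C(n)\int\big(\varphi+|\nabla h|\lip\varphi\big)\,dm .
\]
\end{lemma}

\begin{proof}
Put $A=fg-\Hess f\ge0$ and $T=(\tr A)g-A$. Then $\tr A=nf-\Delta f$ and $0\le T\le(\tr A)g$. The Ricci identity $\dv\Hess f=d\Delta f+\Ric(\nabla f,\cdot)$ gives
\[
\dv T=\hRic(\nabla f,\cdot).
\]
By the divergence theorem,
\begin{equation}\label{e:div}
-\int_\Omega\varphi\,\hRic(\nabla f,\nabla h)=\int_\Omega\big(\varphi\langle T,\Hess h\rangle+T(\nabla\varphi,\nabla h)\big)-\int_\Gamma\varphi\,T(\nu,\nabla h).
\end{equation}
Since $T\ge0$ and $\Hess h\le hg$, the first integrand on the right is at most
\[
\big((n-1)h\varphi+|\nabla h|\lip\varphi\big)\tr A .
\]
This finishes the proof if $\Gamma=\varnothing$.

On $\Gamma$ we split $\nabla h$ into its normal and tangential parts:
\begin{align*}
T(\nu,\nabla h)&=\partial_\nu h\;T(\nu,\nu)+\Hess f(\nu,\nabla^\Gamma h)\\
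&\ge\langle\nabla^\Gamma\partial_\nu f,\nabla^\Gamma h\rangle-\II(\nabla f,\nabla h).
\end{align*}
Integrating by parts on $\Gamma$, we get
\begin{multline*}
-\int_\Gamma\varphi\,T(\nu,\nabla h)-\int_\Gamma\varphi\,\hII(\nabla f,\nabla h)\\
\le\int_\Gamma\partial_\nu f\,\big(\langle\nabla^\Gamma\varphi,\nabla^\Gamma h\rangle+\varphi\,\Delta_\Gamma h\big)-\lambda\int_\Gamma\varphi\,\langle\nabla^\Gamma f,\nabla^\Gamma h\rangle .
\end{multline*}
Here $\Delta_\Gamma h=\tr_\Gamma\Hess h-\partial_\nu h\,\tr\II\le60(n-1)$ and $\lambda\le\partial_\nu f$. So the right side is at most $C(n)\int_\Gamma(\varphi+|\nabla h|\lip\varphi)\,\partial_\nu f$. Together with \eqref{e:div}, this proves the lemma.
\end{proof}

\subsection{Bounding curvature by the defect}

We recall two standard facts, which allow us to apply these lemmas to distance functions.

\smallskip
\noindent\emph{Concavity.} Put $u=\sinh d_{\partial X}$, or $u\equiv1$ if $\partial X=\varnothing$. Along every geodesic with endpoints in $X\setminus\partial X$ we have, in the sense of distributions,
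\[
f_a''\le f_a\qquad\text{and}\qquad u''\le u .
\]
The first inequality is Toponogov's theorem. The second is the concavity theorem for the distance to the boundary, due to Perelman and Alexander--Bishop; see \cite[Theorem 3.3.1]{Pet07}.

\smallskip
\noindent\emph{Smoothing} (\cite{GW79}; see also \cite[Lemma 4]{AKP08}). Let $f$ be locally Lipschitz on $M$ with $f''\le f$ along geodesics, and let $K\subseteq M$ be compact. On a neighborhood of $K$, the Greene--Wu convolutions $f_j$ of $f$ are smooth, converge uniformly to $f$, and satisfy $\Hess f_j\le(f+o(1))g$. (Convolution is local, so this follows from the case of a constant Hessian bound.) After adding constants tending to $0$, we have $\Hess f_j\le f_jg$.

The uniform upper Hessian bound has the following consequence. If $x_j\to x$ in $K$, then the vectors $\nabla f_j(x_j)$ are bounded, and each of their limits $\zeta$ is a \emph{supergradient} of $f$ at $x$, that is, $d_xf\le\langle\zeta,\cdot\rangle$. In particular $\nabla f_j\to\nabla f$ in $L^1(K)$. By the first variation formula, the supergradients of $f_a$ at $x\ne a$ are the convex combinations of the vectors $-\sinh|ax|\cdot\xi$, where $\xi$ is the direction of a geodesic from $x$ to $a$.

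\smallskip
For a Lipschitz function $\phi\ge0$ whose support is compact and avoids $a$ and $b$, put
\[
\cE(a,b,\phi)=\int\Big(\lip\phi+\frac\phi{d_a}+\frac\phi{d_b}\Big)\,d\mu_a .
\]

\begin{proposition}\label{p:int}
Let $\cA=\{(a_i,b_i)\}_{i=1}^{n-2}$. Let $B_\alpha$ be finitely many balls, with $B_\alpha$ strained by $\cA\cup\{(a^\alpha,b^\alpha)\}$. Let $\phi_\alpha\ge0$ be Lipschitz with compact support in $B_\alpha$, and put $\chi=\sum_\alpha\phi_\alpha$. Then
\begin{equation}\label{e:int}
\int_M\chi S\dvol\le C\sum_{i=1}^{n-2}\cE(a_i,b_i,\chi)+C\sum_\alpha\cE(a^\alpha,b^\alpha,\phi_\alpha).
\end{equation}
\end{proposition}

\begin{proof}
Let $P\subseteq M$ be the finite set of points occurring in the pairs, and put $\lambda=\min\{1,\frac13\min_Pu\}>0$. Choose an open set $W$ with $\supp\chi\subseteq W\Subset\bigcup_\alpha B_\alpha$. Let $0<t<\lambda^2/60$. By Lemma \ref{l:smooth}, the compact set $K_t=\overline W\cap\{u\ge t/2\}$ lies in $M$.

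\smallskip
\emph{Step 1: smoothing.} We choose smoothings $u^t$ of $u$ and $f_c^t$ of $f_c$, $c\in P$, near $K_t$, so fine that the following hold.
\begin{enumerate}[label=(\alph*)]
\item On $K_t$ we have $|u^t-u|<t/4$, $|f_c^t-f_c|<t$ and $|\nabla f_c^t|<\sinh d_c+t$. Also $\int_{K_t}|\nabla f^t_c-\nabla f_c|<t$.
\item On $K_t\cap\supp\phi_\alpha$, condition \eqref{e:frame} holds for the vectors
\[
v=\nabla f_a^t/\sinh d_a,\qquad w=-\nabla f_b^t/\sinh d_b,
\]
where $(a,b)$ runs over the $n-1$ pairs straining $B_\alpha$.
\item On $K_t\cap\{u\le2t\}$ we have $|\nabla u^t|<2$ and $-\langle\nabla u^t,\nabla f_c^t\rangle>2\lambda$.
\end{enumerate}
By compactness, it suffices to check the strict pointwise gradient inequalities for the supergradients of $u$ and $f_c$. For (a) this is immediate.

For (b), every direction to $a$ is within $\delta$ of the negative of every direction to $b$. Hence $|v-w|\le\delta$, and $-v$ is within $2\delta$ of every direction to $a$. Now \eqref{e:frame} follows from \eqref{e:str}.

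For (c), let $u(x)\le2t$ and let $\zeta$ be a supergradient of $u$ at $x$. Then $|\zeta|\le\cosh d_{\partial X}(x)<2$. Integrating $u''\le u$ along a geodesic from $x$ to $c$ with initial direction $\xi$ gives
\[
3\lambda\le u(c)\le u(x)\cosh|cx|+\langle\zeta,\xi\rangle\sinh|cx| .
\]
As $\cosh4<28$, we get $\langle\zeta,\xi\rangle\sinh|cx|\ge3\lambda-56t>2\lambda$, as required.

Now put $\Omega_t=\{x\in W\cap K_t:u^t(x)\ge t\}$. By (a),
\[
W\cap\{u\ge2t\}\subseteq\Omega_t\subseteq\{u>t/2\},
\]
and $|f_c^t|,|\nabla f_c^t|\le30$ on $\Omega_t$. A function with compact support in $W$ restricts to one with compact support on $\Omega_t$. By (c), $\Omega_t$ is a manifold with smooth boundary $\Gamma_t=\Omega_t\cap\{u^t=t\}$ and outward normal $\nu=-\nabla u^t/|\nabla u^t|$. On $\Gamma_t$, (c) also gives $|\nabla u^t|\ge\lambda/15$ and
\[
\partial_\nu f_c^t\ge\lambda,\qquad \II=-\frac{\Hess u^t|_{T\Gamma_t}}{|\nabla u^t|}\ge-\frac{15t}\lambda\,g_{\Gamma_t}\ge-\lambda g_{\Gamma_t}.
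\]
Thus Lemma \ref{l:parts} applies on $\Omega_t$ to $f=f_a^t$ and $h=f_b^t$, for all $a,b\in P$. Denote its measure by $m_a^t$.

\smallskip
\emph{Step 2: integration.} In the sums below, $(a,b,\phi)$ runs over the triples on the right of \eqref{e:int}. For each triple put
\[
\varphi=\frac{\phi}{\sinh d_a\,\sinh d_b},\qquad G=\frac1{d_a}\Big(\lip\phi+\frac\phi{d_a}+\frac\phi{d_b}\Big),
\]
both extended by zero outside $\supp\phi$. Apply Lemma \ref{l:alg} to the vectors in (b), taking $Q=\hII$ on $\Gamma_t$. Multiply by $\phi_\alpha$ and sum over $\alpha$. Since $\sum_\alpha\phi_\alpha=\chi$, the result is
\begin{align*}
\tfrac14\chi S&\le-\sum\varphi\,\hRic(\nabla f_a^t,\nabla f_b^t)&&\text{on }\Omega_t,\\
0&\le-\sum\varphi\,\hII(\nabla f_a^t,\nabla f_b^t)&&\text{on }\Gamma_t .
\end{align*}
For small $t$, (a) gives $|\nabla f_b^t|\le2\sinh d_b$ on $K_t\cap\supp\phi$, and hence $\varphi+|\nabla f_b^t|\lip\varphi\le CG$. By Lemma \ref{l:parts},
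\begin{equation}\label{e:approx}
\int_{\Omega_t}\chi S\dvol\le C\sum\int G\,dm_a^t .
\end{equation}

\smallskip
\emph{Step 3: the limit $t\to0$.} Let $\psi$ be Lipschitz with compact support in $W$. By the divergence theorem, (a), $\cH^n(\partial X)=0$ and \eqref{e:lap},
\[
\int\psi\,dm_a^t=\int_{\Omega_t}\big(nf_a^t\psi+\langle\nabla f_a^t,\nabla\psi\rangle\big)\dvol\longrightarrow\int\psi\,dm_a .
\]
The function $G$ is bounded, upper semicontinuous and compactly supported in $W$, so it is a decreasing limit of such functions $\psi$. As $m_a^t\ge0$, it follows that
\[
\limsup_{t\to0}\int G\,dm_a^t\le\int G\,dm_a=\cE(a,b,\phi).
\]
Since $S\ge0$, Fatou's lemma and \eqref{e:approx} give \eqref{e:int}.
\end{proof}

\subsection{Summation and induction}

\begin{proof}[Proof of Theorem \ref{t:main}]
We use the covering of Section \ref{s:cover} and downward induction on $k$.

\smallskip
\emph{The case $k=n-2$.} For $0<\rho<R/3$ put
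\[
\chi=\min\big\{1,\ (2-4d_{x_0}/R)_+,\ (s/\rho-1)_+\big\},\qquad Z=\bar D\cap\{s<3\rho\}.
\]
Then $\supp\chi\subseteq\bar D\cap\{s\ge\rho\}$. Since $s\le R/4$, we have
\[
\lip\chi\le 4R^{-1}+\rho^{-1}\mathbf 1_Z\le 4/s .
\]
Define
\[
\psi_\alpha=(2-4d_{x_\alpha}/r_\alpha)_+,\qquad\phi_\alpha=\frac{\chi\,\psi_\alpha}{\max\{1,\sum_\beta\psi_\beta\}} .
\]
If $\phi_\alpha\not\equiv0$ then $s_\alpha\ge\rho/2$, so only finitely many $\phi_\alpha$ are nonzero. By Theorem \ref{t:cover}(i), $\sum_\alpha\phi_\alpha=\chi$. We have $\phi_\alpha\le1$ and $\lip\phi_\alpha\le C/r_\alpha$, because $s\ge s_\alpha/2$ on $B_\alpha$ and $B_\alpha$ meets at most $C$ balls $B_\beta$, all of comparable radius.

Apply Proposition \ref{p:int} with the pairs given by Theorem \ref{t:cover}(iii). By \eqref{e:sum2},
\[
\sum_\alpha\cE(a^\alpha,b^\alpha,\phi_\alpha)\le C\sum_\alpha r_\alpha^{-1}\mu_{a^\alpha}(B_\alpha)\le CR^{n-2}.
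\]
By Theorem \ref{t:cover}(ii), $Z$ is covered by $C(R/\rho)^{n-2}$ balls of radius $3\rho$ centered in $\bar D$. So Lemma \ref{l:defect}(i) gives
\begin{align*}
\cE(a_i,b_i,\chi)&\le CR^{-1}\mu_{a_i}(B_R(x_0))+\rho^{-1}\mu_{a_i}(Z)\\
&\le CR^{n-2}+C\rho^{-1}(R/\rho)^{n-2}\rho^{n-1}\le CR^{n-2}.
\end{align*}
Hence $\int_M\chi S\dvol\le CR^{n-2}$, with $C$ independent of $\rho$. As $\rho\to0$, the function $\chi$ increases to $1$ on $B_{R/4}(x_0)\cap\{s>0\}$. This set has full measure in $B_{R/4}(x_0)$, so monotone convergence proves the case $k=n-2$.

\smallskip
\emph{The case $k<n-2$.} Each $B_\alpha$ is strained by $k+1$ pairs, and the balls $B_{r_\alpha/4}(x_\alpha)$ cover almost all of $D$. By the induction hypothesis and \eqref{e:sum1},
\[
\int_{M\cap B_{R/4}(x_0)}S\dvol\le C\sum_\alpha r_\alpha^{n-2}\le CR^{n-3-k}\sum_\alpha r_\alpha^{k+1}\le CR^{n-2}.
\]
This proves Theorem \ref{t:main}, and with it Theorem A.
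\end{proof}

\end{document}
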